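\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\title{A decomposition theorem for HKT-manifolds\\ with trivial canonical bundle.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\HH{\mathbb{H}}
\def\Ome{\Omega}
\def\Lam{\Lambda}
\def\6{\partial}
\def\cd{\mathcal{D}}
\def\cl{\mathcal{L}}
\def\fz{\mathfrak{z}}
\def\ft{\mathfrak{t}}
\def\tr{\operatorname{tr}}
\def\qed{ Q.E.D. }

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\maketitle
\begin{abstract}
We prove a counterpart of the Beauville--Bogomolov decomposition for compact HKT-manifolds with holomorphically trivial canonical bundle. The Obata holonomy of such a manifold is amenable if and only if a finite cover is built from a simply connected hyperk\"ahler orbifold by iterating principal torus bundles with instanton connections. All balanced HKT-metrics on these manifolds are described. The fundamental group is virtually nilpotent, and in the simply connected case one torus bundle suffices.
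\end{abstract}

\tableofcontents

\section{Introduction.}
This article is concerned with the structure of the quaternionic analogues of Calabi--Yau manifolds. Alesker and Verbitsky \cite{AV1} showed that HKT-metrics are locally the quaternionic Hessians of strictly plurisubharmonic functions, just as K\"ahler metrics are the complex ones. They then proposed a quaternionic Calabi conjecture \cite{AV2}. In the K\"ahler case the main geometric consequence of the Calabi conjecture is the decomposition theorem of Bogomolov and Beauville \cite{Bo}, \cite{Be}. We prove an HKT version of it, under a condition on the holonomy which turns out to be necessary and sufficient.

A {\itshape hypercomplex manifold} $(X^{4n},I,J,K)$ carries a unique torsion free connection $\nabla$ preserving $I,J,K$, the {\itshape Obata connection} \cite{Ob}. The words ``parallel'' and ``holonomy'' will refer to $\nabla$. A hyperhermitian metric $g$ corresponds to a positive real $(2,0)$-form $\Ome$ on $(X,I)$, and $g$ is {\itshape HKT} if $\6\Ome=0$. An HKT-metric is called {\itshape balanced} if $\Ome^n$ is parallel; this is equivalent to being balanced as a Hermitian metric \cite{V3}. If $X$ is compact and HKT, and the canonical bundle of $(X,I)$ is holomorphically trivial, then $X$ has a parallel positive real $(2n,0)$-form $\Theta$ (\cite{V2}, Theorem 2.3).

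Such a manifold need not be locally a product of hyperk\"ahler and flat factors. The reason is the following construction, a case of Swann's twist \cite{Sw}.

\begin{definition}\label{def-tor}
Let $X'$ be a hypercomplex orbifold. Let $T$ be a compact torus with a structure of $\HH$-module on its Lie algebra $\ft$. An {\itshape instanton torus bundle} over $X'$ is a principal $T$-bundle $p\colon X\to X'$, in the sense of orbifolds, with a connection form $\pi$ whose curvature is $SU(2)$-invariant, i.e.\ of type $(1,1)$ for $I$, $J$ and $K$. We give $X$ the hypercomplex structure for which $dp$ and $\pi$ are $\HH$-linear. Hyperhermitian metrics $g'$ on $X'$ and $g_\ft$ on $\ft$ determine the metric
\begin{equation}\label{kk}
g=p^*g'+g_\ft(\pi,\pi).
\end{equation}
\end{definition}

\begin{definition}
We say that $X$ has {\itshape amenable holonomy} if the Zariski closure of its holonomy group in $GL(4n,\RR)$ is amenable, that is, the identity component of this closure is compact modulo its solvable radical.
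\end{definition}

Relatively compact and virtually solvable holonomy groups satisfy this condition. Here is our main result.

\begin{theorem}\label{main}
Let $X$ be a compact connected HKT-manifold with holomorphically trivial canonical bundle. The following are equivalent.

(1) $X$ has amenable holonomy.

(2) Some finite cover $X_0$ of $X$ is the top of a tower
$$X_0\to X_1\to\dots\to X_m=M,\qquad m\geq 0,$$
of instanton torus bundles, where $M$ is a compact simply connected hyperk\"ahler orbifold (possibly a point).

In this case $X$ admits balanced HKT-metrics. For each of them the tower can be chosen so that the metric is obtained from a hyperk\"ahler metric on $M$ by applying (\ref{kk}) $m$ times. Conversely, every metric obtained in this way is a balanced HKT-metric.
\end{theorem}

\begin{corollary}\label{cor}
Let $X$ satisfy the equivalent conditions of Theorem \ref{main}.

(1) The group $\pi_1(X)$ is virtually nilpotent.

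(2) If the Euler characteristic or some Pontryagin number of $X$ is non-zero, then $X$ is finitely covered by a simply connected hyperk\"ahler manifold.

(3) If $X$ is simply connected, then it is hyperk\"ahler or a single instanton torus bundle over a simply connected hyperk\"ahler orbifold.

(4) If $X$ is aspherical, or if $\nabla$ is flat, then $M$ is a point and $X_0$ is diffeomorphic to a nilmanifold.
\end{corollary}

Theorem \ref{main} and Corollary \ref{cor} are proved in Section \ref{s-proof}.

\begin{remark}
(1) The compact HKT-manifolds with trivial canonical bundle known to us are hyperk\"ahler manifolds, the nilmanifolds of \cite{BDV}, the solvmanifolds of \cite{BF} and the instanton twists of \cite{Sw}. Theorem \ref{main} says that, for amenable holonomy and up to finite covers, Definition \ref{def-tor} is the only source of examples. Earlier structure results assume invariance under a Lie group, as in \cite{BDV} and \cite{GT}, or concern strong HKT-metrics \cite{BFGV}.

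(2) We do not know whether the holonomy of a compact HKT-manifold with trivial canonical bundle is always amenable. So we do not prove an unconditional decomposition theorem, nor the conjecture of \cite{AV2} in general. Both would follow from a positive answer.
\end{remark}

As in the K\"ahler case, the proof passes through a Monge--Amp\`ere equation. Smooth solvability of the quaternionic equation was proved by Alesker \cite{A} on flat hyperk\"ahler manifolds, by Dinew and Sroka \cite{DS} on hyperk\"ahler manifolds, and by Gentili and Vezzoni \cite{GV} on locally conformally hyperk\"ahler ones. Gentili, Trusiani and Vezzoni \cite{GTV} found continuous solutions in the locally flat case. These results do not cover our setting, so we prove the existence statement that we need (Proposition \ref{ma}).

Once a balanced metric is available, the K\"ahler argument cannot be copied. The metric is not parallel and its Ricci curvature has no sign, so the theorems of de Rham and Cheeger--Gromoll do not apply. The main work is to show that whenever the metric is not parallel, a finite cover carries parallel vector fields, and that their orbits are closed.

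In Section \ref{s-obata} we derive a Bochner formula for HKT-metrics, and in Section \ref{s-hodge} a Hodge--Riemann lemma. Sections \ref{s-distal} and \ref{s-ma} prepare the holonomy and produce the balanced metric. Section \ref{s-par} relates this metric to parallel subbundles. Section \ref{s-kill} deals with Killing fields and the fundamental group. Section \ref{s-proof} assembles the tower.

\section{The Obata connection and HKT-metrics.}\label{s-obata}
We let $I,J,K$ act on the left, and put $(J\alpha)(u_1,\dots,u_p)=\alpha(Ju_1,\dots,Ju_p)$. Subbundles of $TX$ are always $\HH$-invariant. In a sum $\sum_L$ the letter $L$ runs over $1,I,J,K$. Real tangent vectors are denoted by $u,v,w$, and vectors of type $(1,0)$ for $I$ by $A,B,C,D$. By the twistor construction \cite{Sa}, $I,J,K$ and hence $\nabla$ are real analytic in a suitable atlas.

For a $(p,0)$-form set $\alpha^\dagger=\overline{J\alpha}$; then $\alpha^{\dagger\dagger}=(-1)^p\alpha$, and $\alpha$ is {\itshape real} if $\alpha^\dagger=\alpha$. As in \cite{AV1}, $\6_J=J^{-1}\bar\6J$. One has
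$$(\6_J\alpha)^\dagger=\6\alpha^\dagger,\qquad (\6\alpha)^\dagger=-\6_J\alpha^\dagger .$$
Since $\nabla$ has no torsion, $\6\alpha$ and $-\6_J\alpha$ are the skew-symmetrizations of $\nabla_A\alpha$ and $\nabla_{JA}\alpha$. A form killed by both $\6$ and $\6_J$ will be called {\itshape biclosed}. The form $\Ome$ of a metric $g$ is normalized by $\Ome(u,Ju)=g(u,u)$. For an HKT-metric it is biclosed, and the HKT condition does not depend on which induced complex structure is called $I$.

On sections of any bundle with a connection define
$$\Delta_u=\sum_L\nabla^2_{Lu,Lu},\qquad \Box=\Box_g=\sum_i\nabla^2_{e_i,e_i}=\frac14\sum_i\Delta_{e_i},$$
where $e_1,\dots,e_{4n}$ is a $g$-orthonormal basis. The metric of $\Ome+\6\6_J\varphi$ is $g(u,u)+\frac14\Delta_u\varphi$, and $4n\,\6\6_J\varphi\wedge\Ome^{n-1}=(\Box\varphi)\,\Ome^n$.

The next lemma is standard.

\begin{lemma}\label{curv}
Let $R$ be the curvature of $\nabla$.

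(1) $R$ is an $SU(2)$-invariant 2-form.

(2) $R(A,JB)C$ is symmetric in $A,B,C$. Hence for quaternionic subspaces $U_1,U_2,U_3\subset T_xX$ the span of $R(U_1,U_2)U_3$ does not depend on their order.

(3) If $\Phi$ is an $SU(2)$-invariant 2-form with values in a bundle with a connection, and $d^\nabla\Phi=0$, then $\sum_L(\nabla_{Lu}\Phi)(Lu,w)=0$.
\end{lemma}
{\bf Proof.} (1) By the first Bianchi identity $R(A,B)\bar C$ has type $(1,0)$, so it vanishes. Since $R$ commutes with $J$, we get $R(A,B)=0$. The same holds for every induced complex structure.

(2) Symmetry in $A,B$ follows from (1). Symmetry in $A,C$ is the Bianchi identity together with $R(A,C)=0$.

(3) Evaluating $d^\nabla\Phi=0$ on $(Iw,u,Iu)$ gives
$$(\nabla_u\Phi)(u,w)+(\nabla_{Iu}\Phi)(Iu,w)=-(\nabla_{Iw}\Phi)(u,Iu).$$
Add the same identity for $Ju$. The right hand sides cancel, because $\Phi(Ju,IJu)=-\Phi(u,Iu)$. \qed

Put $\Delta_{A,B}=\nabla^2_{A,JB}-\nabla^2_{B,JA}$. The same cancellation shows that
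\begin{equation}\label{dab}
\Delta_{A,J\bar A}=-\Delta_u\qquad\mbox{for } A=u-\sqrt{-1}\,Iu
\end{equation}
on every bundle with $SU(2)$-invariant curvature.

The following formula is a version, for an arbitrary hypercomplex structure with a parallel volume form, of the computations in \cite{A} and \cite{DS}.

\begin{lemma}\label{boch}
Let $g$ be an HKT-metric, and let $G=\log\det g$ be computed with respect to a parallel volume form. Then
\begin{equation}\label{bochner}
4(\Box g)(u,u)=\Delta_uG+\sum_L|\nabla_{Lu}g|_g^2 .
\end{equation}
\end{lemma}
{\bf Proof.} The tensor $S(A,B,C,D)=(\Delta_{A,B}\Ome)(C,D)$ is skew in $A,B$ and in $C,D$. We claim that its cyclic sum over $B,C,D$ is zero. For $(\nabla^2_{A,JB}\Ome)(C,D)$ this follows from $\6_J\Ome=0$. Next, $\nabla^2_{B,JA}=\nabla^2_{JA,B}+R(B,JA)$. The first term contributes zero since $\6\Ome=0$. The second contributes the cyclic sum of
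$$-\Ome(R(B,JA)C,D)+\Ome(R(B,JA)D,C),$$
which vanishes by Lemma \ref{curv}(2). So $S$ is an algebraic curvature tensor, and $S(A,B,C,D)=S(C,D,A,B)$. By (\ref{dab}),
$$(\Delta_ug)(w,w)=(\Delta_wg)(u,u).$$
Differentiating $\log\det g$ twice we obtain
$$\Delta_uG=\sum_i(\Delta_ug)(e_i,e_i)-\sum_L|\nabla_{Lu}g|^2_g .$$
The first sum equals $\sum_i(\Delta_{e_i}g)(u,u)=4(\Box g)(u,u)$. \qed

\section{Forms with values in an instanton bundle.}\label{s-hodge}
In this section and the next two, $X$ is a compact connected HKT-manifold with a parallel form $\Theta$. For a $(2n,0)$-form we write $\int\alpha$ for $\int_X\alpha\wedge\bar\Theta$. This integral vanishes on the images of $\6$ and $\6_J$.

An {\itshape instanton} is a connection with $SU(2)$-invariant curvature. Equivalently, the operators $\6,\6_J$ which it defines on bundle-valued $(p,0)$-forms satisfy $\6^2=\6_J^2=\6\6_J+\6_J\6=0$. For $s\in\RR$ put
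$$\6'=\cos s\,\6+\sin s\,\6_J,\qquad \6''=-\sin s\,\6+\cos s\,\6_J .$$
Then $\6'\6''=\6\6_J$, and $\6''$ is the operator $\6'$ for the parameter $s+\pi/2$.

Let $U$ be a Hermitian bundle with a unitary instanton. If $\beta$ is a $U$-valued form, $\beta^\dagger$ has values in $U^*$. For $n\geq2$ and $\beta$ of type $(2,0)$ set
$$q(\beta)=\int\beta\wedge\beta^\dagger\wedge\Ome^{n-2}.$$
We need only the following part of the Hodge theory of \cite{V1}.

\begin{lemma}\label{hr}
Let $n\geq 2$, and let $\beta$ be a biclosed $U$-valued $(2,0)$-form.

(1) If $\beta$ is $\6'$-exact for some $s$, then $q(\beta)=0$ and $\beta=\6\6_J\xi$ for a section $\xi$ of $U$.

(2) If $q(\beta)=0$ and $U$ has no non-zero parallel sections, then again $\beta=\6\6_J\xi$.
\end{lemma}
{\bf Proof.} Integration by parts shows that the elliptic operator $\xi\mapsto\6\6_J\xi\wedge\Ome^{n-1}/\Ome^n$ is self-adjoint for the measure $\Ome^n\wedge\bar\Theta$. Its quadratic form is a negative multiple of $\|\6\xi\|^2$, and also of $\|\6_J\xi\|^2$. So its kernel consists of the parallel sections.

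In case (1) the Stokes formula gives $q(\beta)=0$, and shows that $\beta\wedge\Ome^{n-1}/\Ome^n$ is orthogonal to the parallel sections. Thus in both cases there is $\xi$ such that $\beta_0=\beta-\6\6_J\xi$ satisfies $\beta_0\wedge\Ome^{n-1}=0$. By the Stokes formula $q(\beta_0)=q(\beta)=0$.

In a unitary frame of $U$, write the components of $\beta_0$ as complex combinations of their real and imaginary parts with respect to $\dagger$. A real $(2,0)$-form has eigenvalues $\lambda_1,\dots,\lambda_n$ relative to $\Ome$, and if $\sum\lambda_i=0$ then $\sum_{i<j}\lambda_i\lambda_j=-\frac12\sum\lambda_i^2$. So the integrand of $q(\beta_0)$ is a negative multiple of $|\beta_0|^2$, and $\beta_0=0$. \qed

\section{From amenable to distal holonomy.}\label{s-distal}
\begin{definition}
A {\itshape unitary flag} is a chain of parallel subbundles
$$0=F_0\subset F_1\subset\dots\subset F_l=TX$$
such that each $F_j/F_{j-1}$ has a parallel hyperhermitian metric. If a unitary flag exists we call $X$ {\itshape distal} (compare \cite{F}).
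\end{definition}

If $X$ is distal then, by the Jordan--H\"older theorem, every minimal parallel subbundle of every parallel quotient of $TX$ has a parallel hyperhermitian metric. Taking for $F_j/F_{j-1}$ the sum of all minimal parallel subbundles of $TX/F_{j-1}$, we get the {\itshape canonical} unitary flag. It is preserved by all automorphisms of $X$.

\begin{proposition}\label{distal}
If $X$ has amenable holonomy, then a finite Galois cover of $X$ is distal.
\end{proposition}

The proof combines a formality argument in the style of \cite{Si} with the differentiation of cohomology classes used by Green and Lazarsfeld \cite{GL}.

{\bf Proof.} For $n=1$ the form $\Theta$ defines a parallel metric, so let $n\geq2$.

Step 1. After passing to a finite Galois cover, the holonomy lies in the identity component $H$ of its Zariski closure. On an irreducible $\HH$-linear subquotient, $H$ acts through a reductive group with compact semisimple part. The split part of the centre acts by positive scalars. So there is a parallel flag $F_\bullet$ whose quotients have parallel conformal classes of hyperhermitian metrics.

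Let $Q_j=F_j^{1,0}/F_{j-1}^{1,0}$; its rank $r_j$ is at least $2$. Choose a metric in the conformal class. Then $\nabla=\cd_j+\theta_j$ on $Q_j$, where $\theta_j$ is a real 1-form and $\cd_j$ preserves the hyperhermitian metric. In particular $\cd_j$ is unitary and trivial on $\det Q_j$. The form $d\theta_j$ is a multiple of the real trace of the curvature of $Q_j$, so it is $SU(2)$-invariant, and $\cd_j$ is an instanton. We must show that the metrics can be chosen with $\theta_j=0$.

Put $a_j=\theta_j^{1,0}$. The operators of $\nabla$ on $Q_j$ are $\6+a_j$ and $\6_J-a_j^\dagger$, where $\6,\6_J$ are those of $\cd_j$. Hence $\6a_j=0$ and $\6_Ja_j$ is real. By Lemma \ref{hr}, $\6_Ja_j=\6_J\6f$ with $f$ real. Rescaling the metric, we may assume that $a_j$ is biclosed, and then so is $a_j^\dagger$. Since $X$ has a parallel volume form, $\sum r_j\theta_j=df$ for some function $f$. Here $\6\6_Jf=0$, so $\sum r_j\theta_j=0$.

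For $s\in\RR$ define
$$c_j=\cos 2s\; a_j-\sin 2s\; a_j^\dagger,\qquad \cd_j^s=\cd_j+c_j-\bar c_j .$$
This is a unitary instanton, with operators $\6+c_j$ and $\6_J+c_j^\dagger$. Since
$$\cos s\;c_j+\sin s\;c_j^\dagger=\cos s\;a_j-\sin s\;a_j^\dagger,$$
the connections $\cd^s_j$ and $\nabla$ have the same operator $\6'$ on $Q_j$. The connection $\cd^s=\bigoplus\cd_j^s$ on $V=\bigoplus Q_j$ is trivial on $\det V$.

Step 2. {\itshape For every $s$ and $j$ there is a $Q_j$-valued $(1,0)$-form $\kappa_j$, biclosed for $\cd^s_j$, such that the $\det Q_j$-valued form $\kappa_j^{r_j}$ is not in the image of $\6\6_J$.}

Let $\6',\6''$ refer to $\cd^s$. Split the flag smoothly, so that $T^{1,0}X=V$. The operator $\6'$ of $\nabla$ becomes $\6'+\eta$, where $\eta$ strictly lowers the filtration. The identity of $T^{1,0}X$ is a parallel $V$-valued $(1,0)$-form $\kappa$. Therefore $(\6'+\eta)\kappa=0$ and $\int\kappa^{2n}\neq0$.

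Add a trivial line bundle to $V$ as a new top step of the filtration, and regard $\tilde\eta=\eta+\kappa$ as a 1-form with values in the endomorphisms of $V\oplus\CC$. Then $(\6'+\tilde\eta)^2=0$. Write $\tilde\eta=\sum_{d\geq1}\eta_d$, where $\eta_d$ lowers the index by $d$. Suppose that $\6''\eta_i=0$ for $i<d$. Then $\6'\eta_d=-\sum\eta_i\wedge\eta_{d-i}$ is $\6''$-closed, so $\6''\eta_d$ is biclosed. By Lemma \ref{hr}, $\6''\eta_d=\6''\6'\xi$, with $\xi$ lowering the index by $d$. The gauge transformation $1-\xi$ replaces $\eta_d$ by $\eta_d-\6'\xi$ and does not change $\eta_i$ for $i<d$. By induction we achieve $\6''\tilde\eta=0$.

These transformations change $\kappa$ by a $(\6'+\eta)$-exact form and by a unipotent automorphism of $V$, so they preserve $\int\kappa^{2n}$. Now $\6''\kappa=0$, and Lemma \ref{hr} gives $\6'\kappa=\6'\6''\xi$. The form $\kappa-\6''\xi$ is biclosed, and by the Stokes formula its top power has the same integral. Its components $\kappa_j$ thus satisfy $\int\bigwedge_j\kappa_j^{r_j}\neq0$. This proves the assertion.

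Step 3. Fix $j$, omit it from the notation, and suppose that $a\not\equiv0$. The system $\6a=\6_Ja=0$ has analytic coefficients and injective symbol. So $a$ is real analytic and is non-zero on a dense set.

The $Q$-valued $(1,0)$-forms which are biclosed for $\cd^s$ make up the kernel of a smooth family of operators with injective symbol. On some interval of values of $s$ the kernels have constant dimension, so they form a smooth bundle. For $s$ in this interval, extend the form $\kappa$ of Step 2 to a smooth family of biclosed forms and differentiate in $s$. We obtain $\6\dot\kappa+\dot c\wedge\kappa=0$, where $\6$ refers to $\cd^s$. Thus $\dot c\wedge\kappa$ is biclosed and $\6$-exact. Let $k_i$ be the components of $\kappa$ in a unitary frame. Since $\dot c^\dagger\wedge\dot c=4a^\dagger\wedge a$, Lemma \ref{hr} gives
$$0=q(\dot c\wedge\kappa)=-4\int\sum_i(a^\dagger\wedge a)\wedge(k_i^\dagger\wedge k_i)\wedge\Ome^{n-2}.$$
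Each summand is a product of non-negative forms, so each vanishes. Wherever $a\ne0$, all $k_i$ and $k_i^\dagger$ therefore lie in the span of $a$ and $a^\dagger$.

As $\kappa^r\not\equiv0$, it follows that $r=2$, and also that $q(\kappa^2)=0$. By Step 2 and Lemma \ref{hr}(2), the bundle $\det Q$ has a parallel section. Its connection is $d+2(c-\bar c)$. Hence, on the whole interval, $2(c-\bar c)$ is closed with periods in $2\pi\sqrt{-1}\,\mathbb Z$. Its derivative in $s$ is then exact, so $\dot c=\6f$ for a function $f$. Since $\6_J\dot c=0$, the function $f$ is constant. Thus $\dot c=0$ and $a=0$, a contradiction. \qed

\section{Existence of balanced metrics.}\label{s-ma}
We use the uniform estimate of \cite{AV2} (see also \cite{AS}): if $\Ome_\varphi=\Ome+\6\6_J\varphi$ is positive and $\Ome_\varphi^n=e^f\Ome^n$, then the oscillation of $\varphi$ is bounded in terms of $X$, $\Ome$ and $\sup|f|$. The test function below is of the kind used in \cite{GV}.

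\begin{proposition}\label{ma}
Let $X$ have amenable holonomy, and let $f$ be a smooth real function with $\int e^f\Ome^n=\int\Ome^n$. Then there is a smooth $\varphi$, unique up to a constant, with $\Ome_\varphi>0$ and $\Ome_\varphi^n=e^f\Ome^n$. In particular one can make $\Ome^n_\varphi$ a constant multiple of $\Theta$, which gives a balanced metric.
\end{proposition}
{\bf Proof.} Uniqueness follows from the maximum principle. So a solution on a finite Galois cover descends to $X$, and by Proposition \ref{distal} we may assume that $X$ is distal.

Apply the continuity method to the functions $tf+c_t$, $0\le t\le1$, with $c_t$ fixed by the integral condition. The linearized operator is a multiple of $\Box_{\tilde g}$, where $\tilde g$ is the metric of $\Ome_\varphi$. It is self-adjoint for $\Ome_\varphi^n\wedge\bar\Theta$, and its kernel is the constants. This gives openness. For closedness we first prove that $\tilde g\leq Cg$, with $C$ independent of $t$.

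Split a unitary flag smoothly. Then $\nabla=\cd+\eta$, where $\cd$ preserves the summands and their metrics $h_j$, and $\eta$ strictly lowers the filtration. With respect to $h=\sum\delta^{-2j}h_j$, the endomorphisms $\eta_u$ and their first covariant derivatives have operator norm $O(\delta)$. Hence for any $\varepsilon>0$ we can choose $\delta$ so that
\begin{equation}\label{small}
\left(\frac{d}{d\tau}\log h(Y,Y)\right)^2\leq\varepsilon\, g(u,u),\qquad \frac{d^2}{d\tau^2}\log h(Y,Y)\leq\varepsilon\, g(u,u)
\end{equation}
for every non-zero parallel field $Y$ along a $\nabla$-geodesic with parameter $\tau$ and velocity $u$.

Let $\rho=1+\varphi-\min\varphi$. By the uniform estimate $1\leq\rho\leq C_0$. Fix $h$ with $\varepsilon=1/(12C_0)$. The function
$$\log\tilde g(Y,Y)-\log h(Y,Y)-\tfrac12\log\rho$$
on non-zero tangent vectors attains its maximum at some $Y_0\in T_{x_0}X$ with $h(Y_0,Y_0)=1$. Extend $Y_0$ to a field $Y$ by parallel transport along the $\nabla$-geodesics from $x_0$. Put $\lambda=\tilde g(Y,Y)$, $\mu=h(Y,Y)$ and $\sigma=\tr_{\tilde g}g$. In what follows $\Box$ and the norms refer to $\tilde g$, and everything is evaluated at $x_0$.

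We have $\Box\varphi=4n-\sigma$. The function $\log\det\tilde g$ is prescribed by the equation, so (\ref{bochner}) gives $\Box\lambda\geq-C_1$. By (\ref{small}), $|d\log\mu|^2\leq\varepsilon\sigma$ and $\Box\log\mu\leq\varepsilon\sigma$. The vanishing of the first derivatives at the maximum yields
$$|d\log\lambda|^2\leq2\varepsilon\sigma+\frac{|d\varphi|^2}{2\rho^2}.$$
Therefore
$$0\geq\frac{\Box\lambda}{\lambda}-|d\log\lambda|^2-\Box\log\mu-\frac{\Box\varphi}{2\rho}+\frac{|d\varphi|^2}{2\rho^2}
\geq-\frac{C_1}{\lambda}+\frac{\sigma}{4C_0}-2n .$$
So either $\lambda\leq1$ or $\sigma$ is bounded at $x_0$. The determinant of $\tilde g$ is bounded, so $\lambda$ is bounded in both cases. This gives $\tilde g\le Cg$ on $X$, and then also $\tilde g\geq C^{-1}g$.

By the inequality of arithmetic and geometric means, the equation can now be written as
$$\min_p\,(\Box_p\varphi+\tr_pg)=4n\,e^{(tf+c_t)/n}.$$
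Here $p$ runs over the hyperhermitian metrics at the given point with the same volume as $g$ and with eigenvalues in a fixed compact subinterval of $(0,\infty)$. In a local orthonormal quaternionic frame this is a uniformly elliptic Bellman equation with smooth coefficients. The Evans--Krylov estimate, in the form of \cite{Saf}, bounds $\varphi-\min\varphi$ in $C^{2,\alpha}$. Schauder estimates bound the higher derivatives. \qed

\section{Parallel subbundles and balanced metrics.}\label{s-par}
From now on $X$ may be a compact connected orbifold. Covers and fundamental groups are taken in the sense of orbifolds, and $\tilde X$ is the universal cover. The maximum principle, the Stokes formula and linear elliptic theory apply as on manifolds.

A parallel subbundle $F'$ is integrable, since $\nabla$ has no torsion. The operators $I,J,K$ descend to its local leaf spaces. By Lemma \ref{curv}(2), $R(F',\cdot)$ acts as zero on $TX/F'$. So $\nabla$ descends too, and gives the Obata connection of the leaf spaces. A {\itshape transverse balanced metric} for $F'$ is a metric on $TX/F'$ which descends to balanced HKT-metrics on the local leaf spaces. For such a metric the strong maximum principle gives:

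\begin{quote}
$(*)$ a function on $X$ which is constant along the leaves and satisfies $\Box f\geq0$ on the leaf spaces is constant.
\end{quote}

\begin{proposition}\label{normal}
Let $F'\subset F$ be parallel subbundles such that $F/F'$ has a parallel hyperhermitian metric. Let $g$ be a transverse balanced metric for $F'$. On the local leaf spaces write $F$ for $F/F'$, and let $\pi$ be the orthogonal projection onto $F$. Then:

(1) $\nabla_vg=0$ and $\nabla_v\pi=0$ for $v\in F$, and $g|_F$ is parallel;

(2) $\Box\pi=0$, and the $F$-valued 2-form $\Phi(u,w)=(\nabla_u\pi)w-(\nabla_w\pi)u$ is $SU(2)$-invariant;

(3) $g'=g-g(\pi\cdot,\pi\cdot)$ is a transverse balanced metric for $F$;

(4) the leaves of $F$ are hyperk\"ahler and totally geodesic for $g$.
\end{proposition}
{\bf Proof.} (1) Let $h$ be the parallel metric on $F$, and $v_i$ an $h$-orthonormal basis. In (\ref{bochner}) the function $G$ is constant, so
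$$\Box(\tr_hg|_F)=\sum_i|\nabla_{v_i}g|^2 .$$
By $(*)$ we get $\nabla_vg=0$, and hence $\nabla_v\pi=0$, for $v\in F$. Polarizing (\ref{bochner}), we obtain
\begin{equation}\label{pol}
(\Box g)(v,u)=0\qquad\mbox{for } v\in F \mbox{ and all } u .
\end{equation}
In particular $g|_F$ is a $\Box$-harmonic section of a bundle with a parallel metric. Applying $(*)$ to its squared norm, we see that it is parallel.

(2) We have $g(v,u)=g|_F(v,\pi u)$, so (\ref{pol}) means that $\Box\pi=0$. Similarly, for $C\in F^{1,0}$,
$$0=\6\Ome(C,A,B)=(\nabla_C\Ome)(A,B)-\Ome(C,\Phi(A,B)).$$
The first term on the right vanishes by (1). So $\Phi(A,B)=0$, and $\Phi$ has type $(1,1)$. The same holds for $J$ and $K$.

(3) For a section $v$ of $F$, the tensor $\nabla v$ has values in $F=\ker g'$. Hence $\cl_vg'=\nabla_vg'=0$, where $\cl$ is the Lie derivative, and $g'$ descends. The form $\Ome(\pi\cdot,\pi\cdot)$ is $\6$-closed because $\Ome|_F$ is parallel and $\Phi^{2,0}=0$. So $g'$ is HKT. Its volume form is parallel because those of $g$ and $g|_F$ are.

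(4) By (1) and the Koszul formula, $\nabla_vv'$ agrees with the Levi-Civita derivative for sections $v,v'$ of $F$. \qed

Note that $\pi$ is the identity on the parallel subbundle $F$. So $(\nabla_u\pi)v=0$ for all $u$ and all $v\in F$.

Suppose that $g$ is a balanced metric on $X$ and $F_\bullet$ is a unitary flag. Applying Proposition \ref{normal} repeatedly, we get transverse balanced metrics $g_j$ for $F_{j-1}$, where $g_1=g$ and $g_{j+1}=g_j'$.

\begin{proposition}\label{split}
Let $X$ be distal with a balanced metric $g$. If $\tilde X$ has no non-zero parallel vector field, then $\nabla g=0$, i.e.\ $g$ is hyperk\"ahler.
\end{proposition}
{\bf Proof.} It suffices to prove that $\nabla\pi=0$ for every minimal parallel subbundle $F$. Indeed, $TX$ is then an orthogonal sum of minimal parallel subbundles, and $g$ is parallel on each of them. Below $v,v'$ lie in $F$.

Step 1. Since $F$ is parallel and $\nabla_v\pi=0$, we have $\nabla^2_{u,v}\pi=0$. The Ricci identity gives
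$$\nabla^2_{v,u}\pi=[R(v,u),\pi].$$
Let $\Box_F=\sum\nabla^2_{v_i,v_i}$, for an orthonormal basis of $F$. Differentiate the last identity along $F$ and apply Lemma \ref{curv}(3) to $R$. We get $\Box_F\nabla\pi=0$. As $g$ is parallel along $F$,
$$\Box_F|\nabla\pi|^2=2\sum_i|\nabla_{v_i}\nabla\pi|^2 .$$
The left hand side is a divergence, because $g|_F$ and the volume form are parallel. Integrating, we find that $\nabla^2_{v,u}\pi=0$.

So $R(v,u)$ preserves $F^\perp$. By Lemma \ref{curv}(2) it maps $TX$ into $F$. Hence $R(F,TX)F^\perp=0$, and by the same lemma
\begin{equation}\label{rzero}
R(F,F^\perp)=0,\qquad R(TX,F^\perp)F=0 .
\end{equation}

Step 2. We claim that for $k\geq1$ the tensor $\nabla^k\pi$ vanishes whenever one of the $k$ differentiations is along $F$. This is known for $k=1$; assume it for $k$. For $\nabla^{k+1}\pi$, if the vector of $F$ is not in the first place, differentiate the assertion for $k$. Suppose it is in the first place. We may then assume that the second vector lies in $F^\perp$, and by (\ref{rzero}) the two can be interchanged. The claim follows.

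Thus for $k\geq 1$, $\nabla^k\pi$ is a multilinear map on $TX/F$ with values in $F$. By the claim and the Ricci identity it is annihilated by $R(v,v')$. Since $R(v,v')$ acts as zero on $TX/F$, it kills the values of $\nabla^k\pi$. By (\ref{rzero}), so do all curvature operators.

Let $P_x$ be the span of the values of all $\nabla^k\pi$, $k\geq1$, at $x$. On the open set where its dimension is maximal, $P$ is a parallel flat bundle. If $\nabla\pi\not\equiv0$, we obtain a non-zero local parallel vector field. Since $\nabla$ is analytic, it extends to $\tilde X$, contrary to the assumption. \qed

\section{Killing fields and the fundamental group.}\label{s-kill}
In this section $X$ is distal, $g$ is a balanced metric on it, and $\Gamma=\pi_1(X)$. The isometry group of a complete Riemannian orbifold is a Lie group acting properly \cite{BZ}.

A vector field $Y$ is {\itshape triholomorphic} if it preserves $I,J,K$, i.e.\ if $\nabla Y$ is $\HH$-linear. In that case $\nabla_{JA}Y^{1,0}=0$, so $\Delta_{A,B}Y^{1,0}=0$. By (\ref{dab}),
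\begin{equation}\label{harm}
\Delta_uY=0\qquad\mbox{for all } u .
\end{equation}

\begin{proposition}\label{killing}
Every triholomorphic Killing field $Y$ on $X$ is parallel.
\end{proposition}
{\bf Proof.} The flow of $Y$ preserves the canonical flag $F_\bullet$ and the metrics $g_j$. We prove by descending induction on $j$ that $\nabla Y$ has values in $F_j$. Assume this for some $j\geq1$. Pass to the local leaf spaces of $F_{j-1}$, to which $Y$ descends, and use the notation of Proposition \ref{normal} for $F=F_j$ and the metric $g_j$. The endomorphism $\psi=\nabla Y$ has values in $F$, and we must show that it is zero.

We have
$$\Box(\pi Y)=(\Box\pi)Y+2\sum_i(\nabla_{e_i}\pi)\psi e_i+\pi\,\Box Y .$$
The first term vanishes by Proposition \ref{normal}(2), the second because $\nabla\pi$ kills $F$, and the third by (\ref{harm}). Applying $(*)$ to $|\pi Y|^2$, we see that $\pi Y$ is parallel. This means that
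$$(\nabla_u\pi)Y=-\psi u .$$
In particular $\psi$ vanishes on $F$. The equation $\cl_Y\pi=0$ now reads $(\nabla_Y\pi)u=-\psi u$. Hence $\Phi(Y,\cdot)=0$. Since $\Phi$ has type $(1,1)$, also $\Phi(IY,\cdot)=0$, that is,
$$(\nabla_{IY}\pi)u=(\nabla_u\pi)IY=-I\psi u .$$
The left hand side is $\HH$-linear in $u$. So both $\psi$ and $I\psi$ commute with $J$, which forces $\psi=0$. \qed

\begin{lemma}\label{char}
Let $Y\neq0$ be a complex linear combination of triholomorphic vector fields on $\tilde X$. Assume that $\gamma^*Y=\chi(\gamma)Y$ for a character $\chi\colon\Gamma\to\CC^*$. Then $|\chi|=1$.
\end{lemma}
{\bf Proof.} Choose a real function $t$ on $\tilde X$ with $t\circ\gamma=t+\log|\chi(\gamma)|$. The form $\6_Jt$ descends to $X$, so the Stokes formula shows that $\Box t$ has zero mean. Adding a function on $X$, we may assume that $\Box t=0$.

Let $j$ be minimal such that $Y$ has values in $F_j\otimes\CC$, and let $y$ be its image in $(F_j/F_{j-1})\otimes\CC$. Then $\psi=\nabla y$ commutes with $I,J,K$, and $\Box y=0$. For an induced complex structure $L$, let $y_L$ be the $(1,0)$-part of $y$. A non-zero complex vector is of type $(1,0)$ for at most one $L$. So we can choose $L$ such that neither $y_L$ nor $y_{-L}$ vanishes identically.

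The 1-form $\nabla y_L$ has type $(1,0)$ for $L$. Hence, where $y_L\neq0$,
$$\Box\log|y_L|^2=\frac{2\left(|\nabla y_L|^2|y_L|^2-|\langle\nabla y_L,y_L\rangle|^2\right)}{|y_L|^4}\geq0 .$$
The function $e^{-2t}|y_L|^2$ descends to $X$. By the strong maximum principle applied to its logarithm, it is a positive constant. So equality holds above, and $\nabla y_L=2(dt)^{1,0}\otimes y_L$. The same is true for $-L$. Therefore
$$\psi=2(dt)^{1,0}\otimes y_L+2(dt)^{0,1}\otimes y_{-L}.$$
At a point where $dt\ne0$, the real vectors in the kernel of $\psi$ form the subspace $\ker dt\cap\ker(dt\circ L)$. It has codimension $2$, but it is $\HH$-invariant. This is impossible, so $dt=0$ and $|\chi|=1$. \qed

\begin{lemma}\label{nilp}
If $X$ is a manifold, then $\Gamma$ is virtually nilpotent.
\end{lemma}
{\bf Proof.} By the theorem of Kapovitch and Wilking \cite{KW}, it is enough to find metrics of bounded diameter with $\mathrm{Ric}\geq-\varepsilon$, for every $\varepsilon>0$. Consider
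$$g_l+\sum_{j<l}t_j\,(g_j-g_{j+1}),\qquad 0<t_j\leq1 ,$$
where $l$ is the length of a unitary flag. These metrics are at most $g$. The transverse metric $g_l$ is hyperk\"ahler, hence Ricci flat.

By Proposition \ref{normal}, the projection from a local leaf space of $F_{j-1}$ to one of $F_j$ is a Riemannian submersion with totally geodesic Ricci flat fibres. This stays true when the metric of the base is changed and the fibres are rescaled. When the fibres are scaled by $t_j$, O'Neill's formulas (\cite{Bes}, Proposition 9.70) show that a lower Ricci bound $-\varepsilon'\le0$ on the base gives the bound $-\varepsilon'-O(\sqrt{t_j})$ on the total space. The error is uniform by compactness of $X$. It remains to choose $t_{l-1},t_{l-2},\dots,t_1$ small, in this order. \qed

The next proof uses a commutator argument of Bieberbach type.

\begin{proposition}\label{descend}
Assume that $\Gamma$ is virtually nilpotent and that $\tilde X$ has a non-zero parallel vector field. Then so does some finite cover of $X$.
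\end{proposition}
{\bf Proof.} The parallel fields of $\tilde X$ span a flat parallel subbundle of $TX$. Choose a minimal parallel subbundle $F$ of it, and let $\fz$ be the space of parallel sections of $F$ over $\tilde X$. They commute, since $\nabla$ has no torsion. They are triholomorphic, and they are Killing by Proposition \ref{normal}(1). So $\exp\fz$ is an abelian group of isometries of $\tilde X$, normalized by $\Gamma$.

The action of $\Gamma$ on $\fz$ is orthogonal, and a compact connected nilpotent Lie group is a torus. Passing to a subgroup of finite index, we may therefore assume that $\Gamma$ is nilpotent, of class at most $r$, and acts on $\fz$ through an abelian group. If this action is trivial we are done. Otherwise fix $\gamma\in\Gamma$ with $\fz'=(\gamma-1)\fz\neq0$. The subspace $\fz'$ is $\Gamma$-invariant and equals $(\gamma-1)^r\fz$.

Step 1. {\itshape The closure $T$ of $\exp\fz'$ is compact.} For $k\in\Gamma\exp\fz$ put $c(k)=\gamma k\gamma^{-1}k^{-1}$. This element acts trivially on $\fz$, so
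$$c(e^Zk)=e^{(\gamma-1)Z}c(k),\qquad Z\in\fz .$$
Fix $x_0\in\tilde X$. For each $Z$ there is $\gamma_Z\in\Gamma$ such that $k_Z=e^{-Z}\gamma_Z$ moves $x_0$ by at most the diameter of $X$. Then
$$1=c^r(\gamma_Z)=e^{(\gamma-1)^rZ}\,c^r(k_Z).$$
The elements $c^r(k_Z)$ move $x_0$ by a distance bounded independently of $Z$. So the orbit of $x_0$ under $\exp\fz'$ is bounded, and $T$ is compact.

Step 2. Thus $T$ is a non-trivial torus of triholomorphic isometries, and $\Gamma$ acts on its Lie algebra $\ft$ preserving a lattice. Pass to a subgroup of finite index whose image in $GL(\ft)$ has connected Zariski closure. This closure is nilpotent. So $\ft\otimes\CC$ is a sum of generalized weight spaces, each containing a common eigenvector of $\Gamma$. By Lemma \ref{char}, all eigenvalues of all elements of $\Gamma$ have modulus one. They are the roots of monic integer polynomials, so by Kronecker's theorem they are roots of unity.

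Since $\Gamma$ is finitely generated, a subgroup of finite index fixes a non-zero element of $\ft$. This element is a triholomorphic Killing field on a finite cover of $X$. It is parallel by Proposition \ref{killing}. \qed

\section{Proof of the decomposition theorem.}\label{s-proof}
\begin{proposition}\label{step}
(1) Let $X$ be distal with a balanced metric $g$, and let $\fz$ be the space of all parallel vector fields on $X$. Then $\fz$ generates a compact torus $T$ with Lie algebra $\fz$. The projection $X\to X/T$ is an instanton torus bundle over a distal hypercomplex orbifold, and $g$ has the form (\ref{kk}) with $g'$ balanced.

(2) Conversely, let $X\to X'$ be an instanton torus bundle, where $X'$ is distal with a balanced metric $g'$. Then $X$ is distal and the metric (\ref{kk}) is balanced.
\end{proposition}
{\bf Proof.} (1) The space $\fz$ is an $\HH$-module, and it spans a trivial parallel subbundle $F$. By Proposition \ref{normal}(1) it consists of commuting Killing fields. The closure $T$ of $\exp\fz$ in the isometry group of $X$ is a compact torus of triholomorphic isometries. By Proposition \ref{killing} its Lie algebra consists of parallel fields, so it equals $\fz$.

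Non-zero elements of $\fz$ have no zeros. So $T$ acts with finite stabilizers, and its orbits are the leaves of $F$. The quotient is a hypercomplex orbifold whose Obata connection is induced by that on $TX/F$; in particular it is distal. The projection $\pi\colon TX\to F=X\times\fz$ is an $\HH$-linear connection form with curvature $\Phi$. The remaining assertions are Proposition \ref{normal}(1)--(3).

(2) The curvature has type $(1,1)$ for $I,J,K$, so these structures are integrable on $X$. If $Z\in\ft$, then both $Z$ and $IZ$ are triholomorphic. So $\nabla Z$ and $I\nabla Z$ both commute with $J$, and $\nabla Z=0$. Thus the vertical bundle is parallel and trivial, and the quotient connection is pulled back from $X'$. It follows that $X$ is distal and that the volume form of (\ref{kk}) is parallel. Finally $\6\pi^{1,0}=0$, so the $(2,0)$-form of (\ref{kk}) is $\6$-closed. \qed

{\bf Proof} of Theorem \ref{main}. Suppose that (2) holds. By Proposition \ref{step}(2), $X_0$ is distal, and the metrics constructed by (\ref{kk}) are balanced. The holonomy of $X_0$ lies in an extension of a compact group by a unipotent group, and it has finite index in the holonomy of $X$. This gives (1).

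Suppose that (1) holds. By Proposition \ref{ma}, $X$ has a balanced metric; let $g$ be any such metric. By Proposition \ref{distal} and Lemma \ref{nilp}, after passing to a finite cover $X$ is distal and $\pi_1(X)$ is virtually nilpotent. We prove by induction on the dimension that every compact connected orbifold with these two properties and a balanced metric has a finite cover of the required form.

Assume first that $\tilde X$ has no non-zero parallel vector field. By Proposition \ref{split}, $g$ is hyperk\"ahler. If $\pi_1(X)$ were infinite then, being virtually nilpotent, it would have a subgroup of finite index surjecting onto $\mathbb Z$. The corresponding cover would carry a non-zero harmonic 1-form. Since $g$ is Ricci flat, this form would be parallel by Bochner's formula, which is excluded. So $\pi_1(X)$ is finite, and we take $X_0=M=\tilde X$.

In the remaining case, Proposition \ref{descend} gives a finite cover with a non-zero parallel field. By Proposition \ref{step}(1), this cover is an instanton torus bundle over a distal orbifold $X'$ of smaller dimension, and its metric is given by (\ref{kk}) with $g'$ balanced. The fibres are connected, so $\pi_1(X')$ is a quotient of the fundamental group of the total space. Hence it is virtually nilpotent. By induction a finite cover of $X'$ is the top of a tower. Pulling the torus bundle back to it, we obtain a finite cover of $X$ of the required form. \qed

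{\bf Proof} of Corollary \ref{cor}. (1) This follows from Proposition \ref{distal} and Lemma \ref{nilp}.

(2) If $m\geq1$, then $X_0$ has a circle action without fixed points. Its Euler characteristic and Pontryagin numbers then vanish, and so do those of $X$.

(3) Here $X$ itself is distal. Fix a balanced metric, and let $X\to X'$ be the quotient by all parallel fields, as in Proposition \ref{step}(1). The orbifold $X'$ is simply connected. By Proposition \ref{split} it suffices to show that every parallel field $Z$ on $X'$ is zero.

The fields $LZ$ are Killing, and $\cl_{LZ}=\nabla_{LZ}$. The curvature $\Phi$ of the bundle is closed and $SU(2)$-invariant. By Lemma \ref{curv}(3),
$$\sum_L\cl_{LZ}^2\Phi=d\sum_L(\nabla_{LZ}\Phi)(LZ,\cdot)=0 .$$
The operators $\cl_{LZ}$ are skew-adjoint in $L^2$, so each of them kills $\Phi$. Hence the 1-forms $\Phi(LZ,\cdot)$ are closed. Write $\Phi(Z,\cdot)=df$. Then $df\circ I=-\Phi(IZ,\cdot)$ is closed too, so $f$ is pluriharmonic and therefore constant. Thus $\Phi(LZ,\cdot)=0$ for all $L$.

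It follows that the horizontal lifts of $Z$ and $IZ$ preserve the connection form, so they are triholomorphic. As in the proof of Proposition \ref{step}(2), the lift of $Z$ is parallel. All parallel fields on $X$ are vertical, so $Z=0$.

(4) If $\nabla$ is flat, then $M$ is flat, compact and simply connected, so it is a point. If $X$ is aspherical, the virtually nilpotent group $\pi_1(X_0)$ has Hirsch length $4n$. By the homotopy exact sequences of the tower, this length is at most $4n-\dim M$, so again $M$ is a point. In both cases $X_0$ is an iterated principal torus bundle over a point. Such a manifold is diffeomorphic to a nilmanifold \cite{Bel}. \qed

\end{document}
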